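\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rea}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{The asymptotics of the $d$-dimensional algebraic connectivity of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-dimensional algebraic connectivity $a_d(G)$ is the supremum of the spectral gaps of the stiffness matrices of a graph $G$ in $\Rea^d$. Lew, Nevo, Peled and Raz conjectured that $a_d(K_n)=\max\{1,n/(2d)\}$ whenever $n>d\geq 3$. We prove this asymptotically: uniformly over all $n>d$,
\[
a_d(K_n)=\left(1+O(d^{-1/10})\right)\max\left\{1,\frac{n}{2d}\right\}.
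\]
We also show that $a_d(K_n)\leq \frac{n}{2(d-1)}+\frac23$ for all $d\ge3$ and $n\geq 2d$, and that the spectral gap of a centrally symmetric embedding never exceeds $n/(2d)$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $|V|>d$, and let $p:V\to\Rea^d$. Write $p_i=p(i)$ and $\ell_{ij}=\|p_i-p_j\|$. Put $d_{ij}=(p_i-p_j)/\ell_{ij}$ if $\ell_{ij}>0$, and $d_{ij}=0$ otherwise. The \emph{normalized rigidity matrix} $R(G,p)$ has a column $(1_i-1_j)\otimes d_{ij}$ for each edge $\{i,j\}$, where $\{1_i\}$ is the standard basis of $\Rea^V$. The \emph{stiffness matrix} of the framework $(G,p)$ is $L(G,p)=R(G,p)R(G,p)^\top$.

At least $\binom{d+1}{2}$ eigenvalues of $L(G,p)$ vanish. The next one in increasing order is the \emph{spectral gap}. Jord\'an and Tanigawa~\cite{JT} defined the \emph{$d$-dimensional algebraic connectivity} of $G$ as
\[
a_d(G)=\sup_{p:V\to\Rea^d}\lambda_{\binom{d+1}{2}+1}(L(G,p)).
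\]
This parameter is positive precisely for the graphs that are generically rigid in $\Rea^d$, and $a_1(G)$ is Fiedler's algebraic connectivity.

For complete graphs, $a_1(K_n)=n$ and $a_2(K_n)=n/2$ (see~\cite{JT}). For $d\geq3$, Lew, Nevo, Peled and Raz~\cite{LNPR1} proved that $a_d(K_{d+1})=1$ and gave bounds for general $n$. They later improved the lower bound~\cite{LNPR2}. The resulting estimates, which to our knowledge are the best available (see also~\cite{JL}), are
\begin{equation}\label{eq:known}
\max\left\{1,\frac12\left\lfloor\frac nd\right\rfloor\right\}\leq a_d(K_n)\leq\frac{2n}{3(d-1)}+\frac13 .
\end{equation}
The lower bound combines \cite[Cor.~1.5]{LNPR2} with \cite[Thm.~1.7]{LNPR2}, which gives a spanning subgraph of $K_n$ with $a_d=1$. The upper bound is \cite[Thm.~1.6]{LNPR1}. Strengthening \cite[Conj.~6.1]{LNPR1}, the same authors proposed the following formula.

\begin{conjecture}[{\cite[Section 3]{LNPR2}}]\label{conj:main}
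If $d\geq3$ and $n\geq d+1$, then $a_d(K_n)=\max\{1,n/(2d)\}$.
\end{conjecture}

For $n\geq2d$, the two sides of \eqref{eq:known} differ by a factor greater than $4/3$, however large $n$ and $d$ are. Our main result shows that Conjecture~\ref{conj:main} is asymptotically correct as $d\to\infty$, with no restriction on $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\geq3$ and $n\geq d+1$,
\[
1-C\sqrt{\frac{\ln d}{d}}\;\leq\;\frac{a_d(K_n)}{\max\{1,n/(2d)\}}\;\leq\;1+Cd^{-1/10}.
\]
\end{theorem}

One ingredient of the proof is an explicit estimate, which improves the upper bound in \eqref{eq:known} for every $d\geq 3$ and $n\geq2d$.

\begin{theorem}\label{thm:explicit}
For $d\geq3$ and $n\geq2d$,
\[
a_d(K_n)\leq\frac{n}{2(d-1)}+\frac23 .
\]
\end{theorem}

We do not prove Conjecture~\ref{conj:main} in its exact form. We do obtain the exact conjectured upper bound in two situations. The first covers all centrally symmetric embeddings and all spherical $3$-designs.

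\begin{theorem}\label{thm:symmetric}
Let $d\geq3$ and $n\geq d+1$. Suppose that $p:[n]\to\Rea^d$ satisfies $\sum_i p_i=0$ and $\sum_i p_i\otimes p_i\otimes p_i=0$. Then the spectral gap of $L(K_n,p)$ is at most $n/(2d)$.
\end{theorem}

When $2d$ divides $n$, equality is attained by distributing the vertices evenly among the vertices of a regular crosspolytope \cite[Thm.~1.4]{LNPR1}. The second situation is when $n$ is close to $d$.

\begin{proposition}\label{prop:small}
If $d\geq3$, $n\geq d+1$ and $\binom{n-d}{2}<\lfloor n/4\rfloor$, then $a_d(K_n)=1$. In particular, this holds for $d+1\leq n\leq d+\sqrt{d/2}$.
\end{proposition}

The upper bound in \eqref{eq:known} was derived from an estimate on the sum of the $n$ largest eigenvalues of $L(K_n,p)$. A sharper estimate, which would yield the leading term of Theorem~\ref{thm:explicit}, was conjectured in \cite[Conj.~5.3]{LNPR1}. That conjecture turns out to be false (Proposition~\ref{prop:counter}), and our arguments take a different route. For other recent work on the top of the spectrum, see Wang and Lu~\cite{WL}.

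\medskip
\textbf{Outline}: Section~\ref{sec:prelim} expresses the lower stiffness matrix in terms of symmetric $n\times n$ matrices and proves Proposition~\ref{prop:small}. Section~\ref{sec:explicit} proves Theorem~\ref{thm:explicit} by moving one vertex at a time. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:symmetric} that of Theorem~\ref{thm:symmetric}. Section~\ref{sec:conclude} gives the counterexample and describes what remains open.

\section{The stiffness matrices of a complete framework}\label{sec:prelim}

From now on $n>d\geq3$ and $p:[n]\to\Rea^d$. We denote the spectral gap of $L=L(K_n,p)$ by $\lambda(p)$, and the $n\times d$ matrix with rows $p_i^\top$ by $P$. Matrices carry the Frobenius norm, and $\preceq$ is the positive semi-definite order. For $u=(u_1,\ldots,u_n)\in(\Rea^d)^n$, let
\[
Q(u)=u^\top Lu=\sum_{i<j}\big((u_i-u_j)\cdot d_{ij}\big)^2 .
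\]
The form $Q$ vanishes on the space $\mathcal T$ of \emph{trivial motions} $u_i=Sp_i+b$, where $S$ is skew-symmetric and $b\in\Rea^d$. If the points lie in an affine hyperplane, then $\lambda(p)=0$. Otherwise $\dim\mathcal T=\binom{d+1}{2}$ and
\begin{equation}\label{eq:rayleigh}
\lambda(p)=\min\left\{Q(u)/\|u\|^2:\ 0\neq u\perp\mathcal T\right\}.
\end{equation}
Note that $u\perp\mathcal T$ if and only if $\sum_iu_i=0$ and $\sum_iu_ip_i^\top$ is symmetric.

Call $p$ \emph{generic} if any $d$ of the vectors $p_i$ are linearly independent and any $d+1$ of them are affinely independent. By \cite[Lemma~2.4]{LNPR1}, the supremum defining $a_d(K_n)$ may be taken over injective maps. Since $\lambda(p)$ is continuous on these, it may be taken over generic maps.

Following \cite{LNPR1}, we use the \emph{lower stiffness matrix} $L^-=R^\top R$, where $R=R(K_n,p)$. It has the same non-zero eigenvalues as $L$. Hence, if $\lambda(p)>0$, the kernel of $L^-$ has dimension
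\begin{equation}\label{eq:kernel}
\binom n2-dn+\binom{d+1}{2}=\binom{n-d}{2},
\end{equation}
and all other eigenvalues of $L^-$ are at least $\lambda(p)$. We restate this using the standard encoding of edge weights by stress matrices.

\begin{lemma}\label{lem:count}
Let $p$ be injective and $0\leq\nu<\lambda(p)$. Let $\mathcal U$ be a linear space of symmetric $n\times n$ matrices with zero row sums, such that
\[
\|\Omega P\|^2\leq\nu\sum_{i<j}\ell_{ij}^2\Omega_{ij}^2\qquad\text{for all }\Omega\in\mathcal U.
\]
Then $\dim\mathcal U\leq\binom{n-d}{2}$.
\end{lemma}
\begin{proof}
Associate with $\Omega$ the edge vector $\omega_{\{i,j\}}=-\ell_{ij}\Omega_{ij}$. This linear map is injective, as the row sums vanish. For the same reason,
\[
(R\omega)_i=\sum_{j\neq i}\Omega_{ij}(p_j-p_i)=\sum_j\Omega_{ij}p_j .
\]
So the hypothesis reads $\omega^\top L^-\omega\leq\nu\|\omega\|^2$. By the min-max principle, $L^-$ has at least $\dim\mathcal U$ eigenvalues that are at most $\nu$. The claim follows from~\eqref{eq:kernel}.
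\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
The lower bound is contained in \eqref{eq:known}. Let $p$ be generic, and choose $\lfloor n/4\rfloor$ vertex-disjoint copies of $K_4$. Their edges index a block diagonal principal submatrix of $L^-$. Each block is the lower stiffness matrix of a tetrahedron, so it has an eigenvalue at most $a_3(K_4)=1$ \cite[Thm.~1.2]{LNPR1}. Thus $L^-$ has more than $\binom{n-d}{2}$ eigenvalues that are at most $1$, and $\lambda(p)\leq1$.
\end{proof}

\section{An explicit upper bound}\label{sec:explicit}

Let $\Pi$ be the orthogonal projection onto $\mathcal T$. Denote the $i$-th diagonal $d\times d$ block of $\Pi$ by $\Pi_i$. The corresponding block of $L$ is $D_i=\sum_{j\neq i}d_{ij}d_{ij}^\top$. These blocks also govern the spectra of blow-ups, in the work of Jung and Lew~\cite{JL}.

\begin{lemma}\label{lem:blocks}
Suppose that $\lambda=\lambda(p)>0$. Then $D_i\succeq\lambda(I-\Pi_i)$ and $\lambda\Pi_i\preceq I$ for every $i\in[n]$.
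\end{lemma}
\begin{proof}
By \eqref{eq:rayleigh}, $L\succeq\lambda(I-\Pi)$, which gives the first claim.

Let $v$ be a unit eigenvector of $\Pi_i$ with eigenvalue $\theta>0$, and let $r=\Pi(1_i\otimes v)$. Then $r_i=\theta v$ and $\|r\|^2=\theta$. As $r$ is a trivial motion, $r_i\cdot d_{ij}=r_j\cdot d_{ij}$ for all $j$. Therefore,
\[
\theta^2\lambda(1-\theta)\leq\theta^2\,v^\top D_iv=\sum_{j\neq i}(r_j\cdot d_{ij})^2\leq\|r\|^2-\|r_i\|^2=\theta(1-\theta).
\]
If $\theta=1$, then $v^\top D_iv=0$, so the points lie in a hyperplane, contradicting $\lambda>0$. Hence $\theta<1$, and $\lambda\theta\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $p$ be injective, $\lambda=\lambda(p)$ and $\Lambda=(d-1)\lambda$. The claimed bound exceeds $5/3$, so we may assume that $\lambda\geq5/3$. Then
\begin{equation}\label{eq:Lambda}
\Lambda-d+2\geq(2d+1)/3 .
\end{equation}
Translate so that $\sum_ip_i=0$. Let $g_i=\|p_i\|^2$ and $\bar g=\frac1n\sum_ig_i$, and choose unit vectors $\xi_i$ with $p_i=\|p_i\|\xi_i$. By the Cauchy--Schwarz inequality,
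\begin{equation}\label{eq:radial}
\xi_i^\top D_i\xi_i\geq\frac{\big(\sum_j\xi_i\cdot(p_i-p_j)\big)^2}{\sum_j\ell_{ij}^2}=\frac{ng_i}{g_i+\bar g}.
\end{equation}

Let $b_i=\lambda(\Tr\Pi_i-\xi_i^\top\Pi_i\xi_i)$, the trace of $\lambda\Pi_i$ on $\xi_i^\perp$. Lemma~\ref{lem:blocks} gives $0\leq b_i\leq d-1$. The translations are orthogonal to the rotations $(Sp_j)_{j}$, and $\xi_i\cdot Sp_i=0$ for skew-symmetric $S$. Hence $\xi_i^\top\Pi_i\xi_i=1/n$, and
\[
\sum_ib_i=\lambda\left(\binom{d+1}{2}-1\right)=\frac{(d+2)\Lambda}{2}.
\]

Take the trace of $D_i\succeq\lambda(I-\Pi_i)$ on $\xi_i^\perp$. Using $\Tr D_i=n-1$ and \eqref{eq:radial}, we get
\[
1+\Lambda-b_i\leq\frac{n\bar g}{g_i+\bar g}.
\]
The left side is at least $\Lambda-d+2>0$. Summing reciprocals gives $2\leq\sum_i(1+\Lambda-b_i)^{-1}$, and so
\[
2(1+\Lambda)\leq n+\sum_i\frac{b_i}{1+\Lambda-b_i}\leq n+\frac{(d+2)\Lambda}{2(\Lambda-d+2)}.
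\]
Rearranging and applying \eqref{eq:Lambda},
\[
\Lambda\leq\frac n2+\frac{d-2}{4}+\frac{d^2-4}{4(\Lambda-d+2)}
\leq\frac n2+\frac{5d^2-3d-14}{4(2d+1)}\leq\frac n2+\frac{2(d-1)}{3}.
\]
Dividing by $d-1$ completes the proof.
\end{proof}

\section{The asymptotics of $a_d(K_n)$}\label{sec:main}

\subsection{Lower bound}

The spectral gap is large whenever the configuration is spread out in all directions and has small diameter. The estimate for $\|Y\|$ in the next proof is familiar from low-rank matrix recovery.

\begin{lemma}\label{lem:diameter}
Suppose that $\sum_ip_i=0$ and $\sum_ip_ip_i^\top\succeq\sigma I$, where $\sigma>0$. Then
\[
\lambda(p)\geq\frac{\sigma}{\max_{i,j}\ell_{ij}^2}.
\]
\end{lemma}
\begin{proof}
Let $u\perp\mathcal T$, let $U$ be the matrix with rows $u_i^\top$, and let $Y=UP^\top+PU^\top$. Then
\[
(u_i-u_j)\cdot(p_i-p_j)=\tfrac12(Y_{ii}+Y_{jj})-Y_{ij}.
\]
The rows and columns of $Y$ sum to zero, so $Y$ is orthogonal to the matrix $(Y_{ii}+Y_{jj})_{i,j}$. Since $P^\top U$ is symmetric, it follows that
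\[
2\sum_{i<j}\big((u_i-u_j)\cdot(p_i-p_j)\big)^2\geq\|Y\|^2=2\|UP^\top\|^2+2\|P^\top U\|^2\geq2\sigma\|u\|^2 .
\]
The left side is at most $2Q(u)\max_{i,j}\ell_{ij}^2$. Now apply \eqref{eq:rayleigh}.
\end{proof}

We apply this to a harmonic frame with random frequencies.

\begin{proposition}\label{prop:lower}
For $n\geq2d$,
\[
a_d(K_n)\geq\frac{n}{2(d+1)}\left(1+\frac1{d-1}+2\sqrt{\frac{\ln n}{d}}\right)^{-1}.
\]
\end{proposition}
\begin{proof}
Let $m=\lceil d/2\rceil$ and $M=\lfloor(n-1)/2\rfloor$, so that $M\geq d-1\geq m$. Choose an $m$-element subset $J\subseteq[M]$ uniformly at random, and define unit vectors
\[
q_j=\frac1{\sqrt m}\left(\cos\frac{2\pi sj}{n},\ \sin\frac{2\pi sj}{n}\right)_{s\in J}\in\Rea^{2m},\qquad j\in[n].
\]
By orthogonality of characters, $\sum_jq_j=0$ and $\sum_jq_jq_j^\top=\frac n{2m}I$.

For $i\neq j$, the product $q_i\cdot q_j$ is the average of $\cos(2\pi s(i-j)/n)$ over $s\in J$. The sum of these cosines over all $s\in[M]$ is at least $-1$. Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} therefore gives
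\[
\Pr\left[q_i\cdot q_j\leq-1/M-\tau\right]\leq e^{-m\tau^2/2}.
\]
Take $\tau=\sqrt{(2\ln n)/m}\le 2\sqrt{(\ln n)/d}$, which makes the right side $1/n$. There are only $n-1$ non-zero differences $i-j$ modulo $n$. So for some $J$ we have $\|q_i-q_j\|^2\leq2(1+1/M+\tau)$ for all $i,j$. Let $p_j$ consist of the first $d$ coordinates of $q_j$, and apply Lemma~\ref{lem:diameter} with $\sigma=n/(2m)\geq n/(d+1)$.
\end{proof}

\subsection{Upper bound}

The idea is as follows. Let $\Gamma$ be the Gram matrix of the points, and let $H$ be its diagonal part. If the vectors $p_i$ are nearly orthogonal, then $\ell_{ij}^2\approx H_{ii}+H_{jj}$, and the inequality in Lemma~\ref{lem:count} becomes approximately $\Tr(\Omega(\Gamma-\nu H)\Omega)\leq0$. The eigenvalues of this form in $\Omega$ are the pairwise averages of the eigenvalues of $\Gamma-\nu H$. This reduces the problem to a single $n\times n$ matrix.

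To make most pairs nearly orthogonal, we first contract a small number of directions. The next lemma is a partial version of the radial isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}, and its proof adapts the usual variational argument.

\begin{lemma}\label{lem:contraction}
Let $p$ be generic and $\kappa>n/d$. There is a symmetric matrix $T$ with $0\prec T\preceq I$ and $\rank(I-T)\leq n/\kappa$, such that the vectors $x_i=Tp_i$ satisfy
\[
\sum_i\frac{x_ix_i^\top}{\|x_i\|^2}\preceq\kappa I .
\]
\end{lemma}
\begin{proof}
On the set of symmetric matrices $0\prec B\preceq I$, consider
\[
f(B)=\sum_i\ln(p_i^\top Bp_i)-\kappa\ln\det B .
\]
For a $d$-element set $J\subseteq[n]$, let $P_J$ be the corresponding $d\times d$ submatrix of $P$. Hadamard's inequality gives $\prod_{i\in J}p_i^\top Bp_i\geq(\det P_J)^2\det B$, and $\det P_J\neq0$. Taking logarithms and averaging over $J$, we find that
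\[
f(B)\geq c-(\kappa-n/d)\ln\det B,
\]
where $c$ depends only on $p$. So the sublevel sets of $f$ are compact, and $f$ has a minimizer $B$.

Let $T=B^{1/2}$, and let $\Sigma$ be the sum in the statement. For symmetric $Y$, the derivative of $f(T(I+sY)T)$ at $s=0$ is $\Tr(\Sigma Y)-\kappa\Tr Y$. It must be non-negative whenever $T(I+sY)T\preceq I$ for small $s>0$. The choices $Y=-vv^\top$ give $\Sigma\preceq\kappa I$. We may also take $Y$ to be the orthogonal projection onto the image of $I-T$. This gives $\kappa\rank(I-T)\leq\Tr(\Sigma Y)\leq n$.
\end{proof}

Next, we show that a large spectral gap forces an imbalance between the positive and negative eigenvalues of a matrix of the form $\Gamma-\mu H$.

\begin{lemma}\label{lem:imbalance}
Let $p$ be generic, $0<\eps<1$, $0<\mu<(1-\eps)\lambda(p)$ and $\kappa>n/d$. Let $t,m$ be positive integers with
\[
t^2\geq2n\kappa/\eps^2\qquad\text{and}\qquad n/\kappa+t\leq m\leq d .
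\]
Then there exist $\gamma>0$ and a positive semi-definite $n\times n$ matrix $\Gamma$, with positive diagonal part $H$, such that $A=\Gamma-\mu H$ has at most $m$ eigenvalues in $(-\infty,-\gamma)$ and at least $d-m$ eigenvalues in $[\gamma,\infty)$.
\end{lemma}
\begin{proof}
Take $T$ and $x_i$ from Lemma~\ref{lem:contraction}. Let $r=\rank(I-T)\leq n/\kappa$, $X=PT$ and $\Gamma=XX^\top$. Write $g_i=\|x_i\|^2=H_{ii}$.

Call an ordered pair $(i,j)$ \emph{bad} if $x_i\cdot x_j>\eps\sqrt{g_ig_j}$. In particular, all pairs $(i,i)$ are bad. Since $\sum_j(x_i\cdot x_j)^2/(g_ig_j)\leq\kappa$ for each $i$, there are at most $n\kappa/\eps^2$ bad pairs. For every other pair,
\begin{equation}\label{eq:good}
\ell_{ij}^2\geq\|x_i-x_j\|^2\geq(1-\eps)(g_i+g_j).
\end{equation}

Let $k=n-d-1$ and
\[
\mathcal H=\Big\{f\in\Rea^n:\ \sum_if_i=0,\ (I-T)P^\top f=0\Big\}.
\]
The points affinely span $\Rea^d$, so $\dim\mathcal H=n-1-r=k+d-r\geq k+t$. For $f\in\mathcal H$ we have $X^\top f=P^\top f$.

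Choose an orthonormal basis $\phi_1,\ldots,\phi_{n-1-r}$ of $\mathcal H$ that diagonalizes the restriction of the quadratic form $A$, with eigenvalues $\gamma_1\leq\cdots\leq\gamma_{n-1-r}$. The space $\mathcal H$ contains the $k$-dimensional space of affine dependencies of the points. On this subspace $f^\top Af=-\mu f^\top Hf$ is negative definite. Hence $\gamma_a<0$ for all $a\leq k$.

Let $N$ be the number of pairs $a\leq b$ with $\gamma_a+\gamma_b\leq0$. Consider the matrices $\Omega=\sum_{a,b}c_{ab}\phi_a\phi_b^\top$, where $c_{ab}=c_{ba}$, and $c_{ab}=0$ whenever $\gamma_a+\gamma_b>0$. They form an $N$-dimensional space of symmetric matrices with zero row sums. Each of them satisfies $\Omega P=\Omega X$ and
\[
\Tr(\Omega A\Omega)=\frac12\sum_{a,b}c_{ab}^2(\gamma_a+\gamma_b)\leq0 .
\]
Let $\mathcal U$ be the subspace on which $\Omega_{ij}=0$ for all bad pairs. For $\Omega\in\mathcal U$ the diagonal vanishes, and \eqref{eq:good} gives
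\[
\|\Omega P\|^2=\Tr(\Omega\Gamma\Omega)\leq\mu\Tr(\Omega H\Omega)
=\mu\sum_{i<j}(g_i+g_j)\Omega_{ij}^2\leq\frac{\mu}{1-\eps}\sum_{i<j}\ell_{ij}^2\Omega_{ij}^2 .
\]
By Lemma~\ref{lem:count}, $\dim\mathcal U\leq\binom{k+1}{2}$. Consequently,
\begin{equation}\label{eq:N}
N\leq\binom{k+1}{2}+\frac{n\kappa}{\eps^2}<\binom{k+1}{2}+\binom{t+1}{2}.
\end{equation}

All pairs $a\leq b\leq k$ are counted by $N$. If $\gamma_t+\gamma_{k+t}\leq0$, then so are the further $\binom{t+1}{2}$ pairs $(a,k+b)$ with $1\leq a\leq b\leq t$. This contradicts \eqref{eq:N}. Thus $\gamma:=\gamma_{k+t}$ satisfies $\gamma\geq\gamma_t>-\gamma$, and in particular $\gamma>0$.

It follows that $A+\gamma I$ is positive semi-definite on the span of $\{\phi_a\}_{a\geq t}$, of dimension $n-r-t\geq n-m$. Similarly, $A-\gamma I$ is positive semi-definite on the span of $\{\phi_a\}_{a\geq k+t}$, of dimension $d-r-t+1\geq d-m$. The min-max principle completes the proof.
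\end{proof}

The expression $\max\{1,n/(2d)\}$ comes from the following statement about matrices.

\begin{lemma}\label{lem:trace}
Let $\Gamma$ be a positive semi-definite $n\times n$ matrix with positive diagonal part $H$. Let $\mu,\gamma>0$ and $0<\eps<1$. Suppose that $A=\Gamma-\mu H$ has at most $m$ eigenvalues in $(-\infty,-\gamma)$ and at least $s$ eigenvalues in $[\gamma,\infty)$, where $2s>m/\eps$. Then
\[
(1-\eps)\mu\leq\max\left\{1,\frac{n}{2s-m/\eps}\right\}.
\]
\end{lemma}
\begin{proof}
By scaling $\Gamma$, assume that $\gamma=1$. Let $\nu=(1-\eps)\mu$. We may assume that $\nu>1$.

We first truncate the diagonal. Let $\Theta$ be the positive diagonal matrix with $\Theta_{ii}^2=\min\{1,1/(\eps\mu H_{ii})\}$, and put
\[
\tilde\Gamma=\Theta\Gamma\Theta,\qquad\tilde H=\Theta H\Theta,\qquad\tilde A=\tilde\Gamma-\nu\tilde H .
\]
Then $\eps\mu\tilde H_{ii}\leq1$, with equality whenever $\Theta_{ii}<1$. So, for either sign,
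\[
(\tilde A\pm I)-\Theta(A\pm I)\Theta=\eps\mu\tilde H\pm(I-\Theta^2)\succeq0 .
\]
Therefore $\tilde A$ also has at most $m$ eigenvalues below $-1$, and at least $s$ eigenvalues that are at least $1$. In addition, $\tilde A\succeq-\nu\tilde H\succeq-\eps^{-1}I$.

Let $h=\frac{\nu}{n}\Tr\tilde H$. If $h\geq1$, then
\[
s-(n-s)-\frac m\eps\leq\Tr\tilde A=-\left(1-\frac1\nu\right)nh\leq-n+\frac n\nu ,
\]
so $\nu\leq n/(2s-m/\eps)$.

Suppose now that $h<1$, and let $W=I+\nu\tilde H$. The form $\tilde\Gamma-W=\tilde A-I$ is positive semi-definite on an $s$-dimensional subspace. Thus the positive semi-definite matrix $W^{-1/2}\tilde\Gamma W^{-1/2}$ has at least $s$ eigenvalues that are at least $1$. Taking its trace, and using the concavity of $x/(1+x)$, we obtain
\[
s\leq\sum_i\frac{\tilde H_{ii}}{1+\nu\tilde H_{ii}}\leq\frac n\nu\cdot\frac{h}{1+h}<\frac{n}{2\nu}.
\]
Hence $\nu<n/(2s)$.
\end{proof}

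\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, use \eqref{eq:known} when $n\leq2d$ or $n\geq d^2$, and Proposition~\ref{prop:lower} when $2d\leq n\leq d^2$.

For the upper bound, let $\eps=d^{-1/10}$. By Theorem~\ref{thm:explicit}, the ratio in the statement is bounded over any finite set of dimensions. After adjusting $C$, we may therefore assume that $\eps\leq1/4$.

If $n>d/\eps$, then Theorem~\ref{thm:explicit} gives
\[
a_d(K_n)\leq\frac{n}{2d}\left(1+\frac1{d-1}+\frac{4d}{3n}\right)\leq(1+3\eps)\frac{n}{2d}.
\]

Suppose that $n\leq d/\eps$, and let $p$ be generic with $\lambda(p)>0$. Set
\[
\kappa=\eps^{-3},\qquad t=\lceil2\eps^2d\rceil,\qquad m=\lceil n/\kappa\rceil+t .
\]
Then $\kappa>n/d$. Since $d=\eps^{-10}$, we have $2n\kappa/\eps^2\leq2\eps^4d^2\leq t^2$ and $m\leq3\eps^2d+2\leq4\eps^2d\leq d$. So Lemma~\ref{lem:imbalance} applies to every positive $\mu<(1-\eps)\lambda(p)$. Moreover,
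\[
2(d-m)-m/\eps\geq2d(1-4\eps^2-2\eps)\geq2d(1-3\eps)>0 .
\]
Apply Lemma~\ref{lem:trace} with $s=d-m$, and let $\mu$ tend to $(1-\eps)\lambda(p)$. This yields
\[
\lambda(p)\leq\frac{\max\{1,n/(2d)\}}{(1-\eps)^2(1-3\eps)}=(1+O(\eps))\max\left\{1,\frac n{2d}\right\},
\]
and the theorem follows by taking the supremum over $p$.
\end{proof}

\section{Embeddings with vanishing third moments}\label{sec:symmetric}

We average \eqref{eq:rayleigh} over a family of quadratic vector fields, built by multiplying rotations by coordinate functions. Multiplying low eigenvectors by coordinates is a classical device of Payne, P\'olya and Weinberger~\cite{PPW}.

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
We may assume that the points affinely span $\Rea^d$. In this proof, $x_a$ is the $a$-th coordinate of $x\in\Rea^d$, and $e_1,\ldots,e_d$ is the standard basis. For $a,b,c\in[d]$, define the vector fields
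\begin{align*}
\Phi_{abc}(x)&=x_c(x_ae_b-x_be_a),\qquad
\Phi_b(x)=\sum_a\Phi_{aba}(x)=\|x\|^2e_b-x_bx,\\
\Psi_{abc}&=\Phi_{abc}-\frac{\delta_{ac}\Phi_b-\delta_{bc}\Phi_a}{d-1}.
\end{align*}
Below, $\sum'$ denotes summation over $a<b$ and all $c$. Expanding shows that, for every bilinear form $\beta$ on vector fields,
\begin{equation}\label{eq:beta}
{\sum}'\beta(\Psi_{abc},\Psi_{abc})={\sum}'\beta(\Phi_{abc},\Phi_{abc})-\frac1{d-1}\sum_b\beta(\Phi_b,\Phi_b).
\end{equation}
Let $\rho=(d-2)/(d-1)>0$, and fix $x,y\in\Rea^d$. We use \eqref{eq:beta} twice.

First, we have ${\sum}'\Phi_{abc}(x)\cdot\Phi_{abc}(y)=(d-1)(x\cdot y)^2$ and $\sum_b\Phi_b(x)\cdot\Phi_b(y)=(d-2)\|x\|^2\|y\|^2+(x\cdot y)^2$. Hence
\begin{equation}\label{eq:values}
{\sum}'\Psi_{abc}(x)\cdot\Psi_{abc}(y)=\rho\big(d(x\cdot y)^2-\|x\|^2\|y\|^2\big).
\end{equation}

Second, let $z=x-y$ and $\Delta(x,y)=\|x\|^2\|y\|^2-(x\cdot y)^2$. Then
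\begin{align*}
(\Phi_{abc}(x)-\Phi_{abc}(y))\cdot z&=-z_c(x_ay_b-x_by_a),\\
(\Phi_b(x)-\Phi_b(y))\cdot z&=(x\cdot z)z_b-\|z\|^2x_b .
\end{align*}
In both lines, the sum of the squares is $\|z\|^2\Delta(x,y)$. Hence
\begin{equation}\label{eq:strains}
{\sum}'\big((\Psi_{abc}(x)-\Psi_{abc}(y))\cdot z\big)^2=\rho\|z\|^2\Delta(x,y).
\end{equation}

Define $u^{abc}\in(\Rea^d)^n$ by $u^{abc}_i=\Psi_{abc}(p_i)-\frac1n\sum_j\Psi_{abc}(p_j)$. Then $\sum_iu^{abc}_i=0$. Since $\Psi_{abc}$ is homogeneous of degree $2$, the moment conditions give $\sum_iu^{abc}_ip_i^\top=0$. So $u^{abc}\perp\mathcal T$.

Let $s=\sum_i\|p_i\|^2$ and $q=\sum_{i,j}(p_i\cdot p_j)^2$. The points are not collinear, so $q<s^2$. By \eqref{eq:strains},
\[
{\sum}'Q(u^{abc})=\rho\sum_{i<j}\Delta(p_i,p_j)=\frac\rho2(s^2-q).
\]
By \eqref{eq:values} and the inequality $\sum_i\|p_i\|^4\geq s^2/n$,
\[
{\sum}'\|u^{abc}\|^2=\rho\left((d-1)\sum_i\|p_i\|^4-\frac{dq-s^2}{n}\right)\geq\frac{\rho d}{n}(s^2-q).
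\]
Together with \eqref{eq:rayleigh}, these give $\lambda(p)\leq n/(2d)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{The sum of the largest eigenvalues}

Conjecture~5.3 of \cite{LNPR1} asserts that, for injective $p$, the $n$ largest eigenvalues of $L(K_n,p)$ add up to at least $n(n+1)/2$. Two distant clusters, a construction of the kind used in \cite{LNPR2}, show that this fails.

\begin{proposition}\label{prop:counter}
Let $d\geq3$ and $n=3k$, where $k\geq2$. There is an injective $p:[n]\to\Rea^d$ for which the $n$ largest eigenvalues of $L(K_n,p)$ add up to less than $n(n+1)/2$.
\end{proposition}
\begin{proof}
Place $2k$ points at the vertices of a regular polygon in the plane spanned by $e_1,e_2$. Place $k$ more distinct points in that plane, and translate them by $he_3$. As $h\to\infty$, the stiffness matrix converges to the direct sum of the planar stiffness matrices of the two clusters, the Laplacian of $K_{2k,k}$, and a zero matrix.

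The polygon contributes the eigenvalue $2k$ once, and its other eigenvalues are at most $k$ \cite[Prop.~4.4]{LNPR1}. The eigenvalues of the second cluster are at most $k$ \cite[Lemma~4.3]{JT}. The Laplacian has eigenvalue $3k$ once, $2k$ with multiplicity $k-1$, and no other eigenvalue above $k$. So the $3k$ largest eigenvalues of the limit add up to at most
\[
3k+k\cdot2k+(2k-1)k=4k^2+2k<\frac{3k(3k+1)}{2}.
\]
Any sufficiently large $h$ therefore works.
\end{proof}

\subsection{The exact value of $a_d(K_n)$}

Conjecture~\ref{conj:main} remains open. For fixed $d$, \eqref{eq:known} and Theorem~\ref{thm:explicit} give
\[
\frac1{2d}\leq\liminf_{n\to\infty}\frac{a_d(K_n)}{n}\leq\limsup_{n\to\infty}\frac{a_d(K_n)}{n}\leq\frac1{2(d-1)} .
\]
In the proof of Theorem~\ref{thm:symmetric}, the third moments are used only to make the test vectors orthogonal to the rotations. This hypothesis cannot simply be dropped, since the regular simplex has spectral gap $1>(d+1)/(2d)$. It would be interesting to remove it when $n\geq2d$.

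For $n\leq2d$, Theorem~\ref{thm:main} gives $1\leq a_d(K_n)\leq1+O(d^{-1/10})$. We have not optimized the exponent. We do not know whether the error term vanishes beyond the range of Proposition~\ref{prop:small}.

\end{document}
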